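\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumptions}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\tp}{^{\top}}
\newcommand{\Em}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof of the CLT for spiked eigenvalues of high-dimensional sample autocovariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

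\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the central limit theorem (CLT) of Bi, Han, Nie and Yang for the spiked eigenvalues of a sample autocovariance matrix. The spikes may diverge arbitrarily slowly, and both the number of factors and the lag may be fixed or diverging. The proof applies a quadratic residual bound to one explicit approximate eigenvector, whose residual is controlled by second moments. For a diverging lag the original statement omits two conditions, and we show that neither can be dropped.
\end{abstract}

\section{Introduction}

The serial dependence of a large panel of time series is often carried by a few common factors. \citet{LY} recover these factors from the leading eigenvectors of sample autocovariance matrices multiplied by their transposes, and \citet{LWY} determine when the corresponding eigenvalues separate from the noise. Inference on the factors calls for the fluctuations of these spiked eigenvalues as well. For sample covariance matrices the fluctuations were found by \citet{Paul} and \citet{BY} for bounded spikes, and by \citet{CHP} and \citet{Dia} for divergent ones. For autocovariance matrices the CLT is Theorem~2 of \citet{BHNY}, referred to below as BHNY; see also \citet[Chapter~4]{Nie}. We know of no other proof.

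The difficulty is that the bias of a slowly diverging spike can exceed its standard deviation. BHNY therefore center at the root $\theta$ of an implicit equation. They write a determinant equation for the sample eigenvalue, expand the resolvents in it around $\theta$, and evaluate the determinant by Leibniz's formula. The entries are controlled through three martingale decompositions built from rank-one updates.

Our proof needs none of these steps. We read the equation for $\theta$ as saying that a certain deterministic matrix nearly fixes a vector with two nonzero coordinates. This vector extends explicitly to an approximate eigenvector of the symmetric dilation of the sample autocovariance matrix. Its Rayleigh quotient gives the eigenvalue, up to an error that is quadratic in the residual. The resolvent is thus evaluated only at a deterministic point, and one variance bound controls the residual.

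We obtain the theorem of BHNY with its centering and variance, after correcting two slips in the definition of the centering (Remark~\ref{rem:slips}). For a fixed lag our hypotheses are weaker than theirs. For a diverging lag their statement is false as printed: one also needs the lag to be $o(T)$ and the spike to dominate the variance of its factor. We prove the theorem under these two conditions and show that they are needed (Proposition~\ref{prop:nec} and Remark~\ref{rem:nec}).

The individual tools are known. The reduced matrices and the centering are those of BHNY. The approximate eigenvector has the form of the eigenvector equations of \citet{Paul}, which \citet{Dia} also uses in place of a determinant. The residual bound goes back to \citet{Temple} and \citet{Kato}. The weighted form of Weyl's inequality belongs to relative perturbation theory \citep{Ipsen,JW}. Gaussian concentration around an uncomputed mean is used for sample covariance matrices by \citet{KL}. The CLT for a scalar sample autocovariance is classical \citep[Section~7.3]{BD}, and \citet{Wu} treats diverging lags; we include a proof that is uniform in the lag and the coefficients.

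Section~\ref{sec:model} describes the model and compares the hypotheses. Section~\ref{sec:main} states the results and outlines the argument. All proofs are in the appendices, and that of the CLT is in Appendix~\ref{app:clt}.

\section{Model Setting}\label{sec:model}

We observe, for $t=1,\dots,T$,
\[
y_{it}=\begin{cases}\sigma_if_{it}+\epsilon_{it},&1\le i\le K,\\ \epsilon_{it},&K<i\le K+p,\end{cases}
\qquad f_{it}=\sum_{l\ge0}\phi_{il}z_{i,t-l}.
\]
Since the noise will be standard Gaussian, a rotation reduces any loading matrix with orthogonal columns to this form. Set $\phi_{il}=0$ for $l<0$ and $\gamma_i(k)=\sum_l\phi_{il}\phi_{i,l+k}$.

Let $\tau$ be the lag and $N=T-\tau$. Collect the variables $y_{it}/\sqrt T$ with $i\le K$ in a $K\times T$ matrix $X$, and those with $i>K$ in a $p\times T$ matrix $E$. A subscript $0$ selects the first $N$ columns and a subscript $\tau$ the last $N$. The sample autocovariance matrix is
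\[
\widehat\Sigma=\begin{pmatrix}X_\tau\\E_\tau\end{pmatrix}\begin{pmatrix}X_0\\E_0\end{pmatrix}\tp ,
\]
and $\lambda_1\ge\dots\ge\lambda_{K+p}$ are the eigenvalues of $\widehat\Sigma\widehat\Sigma\tp$. Write
\[
\gamma_i=\gamma_i(\tau),\qquad m_i=\sigma_i^2|\gamma_i|,\qquad \mu_i=m_i^2,\qquad \norm\sigma^2=\sum_{i\le K}\sigma_i^2 .
\]
We label the factors so that $m_1\ge\dots\ge m_K$, and put $m_i=0$ for $i>K$.

\subsection{Assumptions}

All parameters may depend on $T$, including the index $n\le K$ of the spike under study. The letter $C$ denotes constants independent of $T$.

\begin{assumption}\label{A1}\leavevmode
\begin{enumerate}
\item $p/T\to c\in(0,\infty)$ and $1\le\tau=o(T)$.
\item $\min_i\sigma_i\to\infty$.
\item The $z_{it}$ are i.i.d.\ with mean $0$, variance $1$ and $\Em|z_{it}|^{4+\delta}\le C$ for a fixed $\delta\in(0,2]$. The $\epsilon_{it}$ are i.i.d.\ $N(0,1)$ and independent of the $z_{it}$.
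\item $\norm{\phi_i}_2=1$ and $\norm{\phi_i}_1\le C$ for all $i$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{A2}\leavevmode
\begin{enumerate}
\item For a fixed $\kappa>0$, $m_n\ge(1+\kappa)m_{n+1}$, and $m_{n-1}\ge(1+\kappa)m_n$ if $n>1$.
\item $\norm\sigma^2=o(m_n\sqrt T)$.
\item $\max_{i\le K}\sigma_i^2/(m_i+m_n)=o(m_n)$.
\end{enumerate}
\end{assumption}

Taking the terms $i=n$ in (b) and (c) gives
\begin{equation}\label{eq:rho}
T^{-1/2}\le\rho:=\frac{\sigma_n^2}{m_n\sqrt T}=\frac1{|\gamma_n|\sqrt T}\to0,\qquad \sigma_n^2=o(\mu_n),\qquad m_n\to\infty .
\end{equation}
The number $\rho$ will be the order of the relative fluctuation of $\lambda_n$.

BHNY assume Assumptions~\ref{A1} except for $\tau=o(T)$, and they assume the gap condition (a) at every index. They then distinguish two regimes. We list only those of their remaining conditions that we use.

\emph{Fixed lag.} Here $\gamma_n$ is a nonzero constant, and $K^2\sigma_i^2/\sigma_j^2=o(\sqrt T)$ and $K\sigma_i=O(\sigma_j^{3/2})$ for all $i,j$. The first bound gives (b). The second gives $\norm\sigma^2=O(\sigma_n^3)=o(\mu_n)$, and hence (c). So all our assumptions follow from theirs.

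\emph{Diverging lag.} Here $K^2\sigma_i^2/(\sigma_j^2\gamma_j^2)=o(\sqrt T)$ for all $i,j$, which gives (b). The text of their Section~2.1 also imposes $|\gamma_i/\gamma_j|\le C$. The maximum in (c) then lies between $1/(2|\gamma_n|)$ and $C/|\gamma_n|$, so (c) is equivalent to $\sigma_n|\gamma_n|\to\infty$. Thus we add exactly two conditions:
\begin{equation}\label{eq:extra}
\tau=o(T)\qquad\text{and}\qquad\sigma_n|\gamma_n|\to\infty .
\end{equation}
BHNY use both without listing them, in the proofs of their Propositions~4 and~1 respectively.

\subsection{Notations and Preliminaries}

We write $\norm\cdot$ for the operator or Euclidean norm, $\norm\cdot_F$ for the Frobenius norm, and $\preceq$ for the order on symmetric matrices. For $u\in\{0,\tau\}$, the column vector $x_{iu}$ is the transposed $i$th row of $X_u$, and $W_u=E_u\tp E_u$. Fix $\varepsilon\in(0,1)$ and let $\cI=[(1-\varepsilon)\mu_n,(1+\varepsilon)\mu_n]$. Set
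\[
Z=\begin{pmatrix}X_\tau&0\\0&X_0\end{pmatrix},\qquad
\cE=\begin{pmatrix}E_\tau&0\\0&E_0\end{pmatrix},\qquad
J=\begin{pmatrix}0&I_N\\I_N&0\end{pmatrix},\qquad W=\cE\tp\cE .
\]
Throughout, $\cB_0$ is any event determined by $E$ such that
\begin{equation}\label{eq:B0}
\norm\cE\le C\ \text{ on }\cB_0,\qquad \Pm(\cB_0^c)=o(T^{-1}).
\end{equation}
For $a\in\cI$ and $T$ large, let $G(a)=(J-a^{-1/2}W)^{-1}$ on $\cB_0$ and $G(a)=0$ off $\cB_0$. By \eqref{eq:rho}, $\norm{G(a)}\le2$. Define $K\times K$ matrices $A,B,Q$ as the blocks of the symmetric matrix
\begin{equation}\label{eq:Omega}
\Omega(a)=a^{-1/2}ZG(a)Z\tp=\begin{pmatrix}B&A\tp\\A&I_K-Q\end{pmatrix}.
\end{equation}
These are the matrices of BHNY. Indeed, let $R=(I_N-a^{-1}W_\tau W_0)^{-1}$. Using $RW_\tau=W_\tau R\tp$, one checks by multiplication that on $\cB_0$
\[
G=\begin{pmatrix}a^{-1/2}W_0R&R\tp\\R&a^{-1/2}RW_\tau\end{pmatrix},
\]
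so that
\[
A=a^{-1/2}X_0RX_\tau\tp,\qquad B=a^{-1}X_\tau W_0RX_\tau\tp,\qquad Q=I_K-a^{-1}X_0RW_\tau X_0\tp .
\]
Let $\bar A,\bar B,\bar Q$ be the expectations of $A_{nn},B_{nn},Q_{nn}$. They are functions of $a$. Since $A=B=0$ off $\cB_0$, we have $\bar A=\Em[A_{nn}1_{\cB_0}]$ and $\bar B=\Em[B_{nn}1_{\cB_0}]$.

The centering of BHNY involves a second event $\cB_2\subset\cB_0$, on which $Q$ is inverted. We need from it only the following properties, which are among those they state in their Section~2.2:
\begin{equation}\label{eq:B2}
\sup_{a\in\cI}\norm{Q(a)^{-1}}\le C\ \text{ on }\cB_2,\qquad \Pm(\cB_2^c)=o(T^{-1/2}).
\end{equation}

\begin{lemma}\label{lem:events}
Under Assumptions~\ref{A1}, the event $\cB_0=\{\max_u\norm{E_u}^2\le4(1+p/T)\}$ satisfies \eqref{eq:B0}. If also $\norm\sigma^2=o(\mu_n)$, then $\cB_2=\cB_0\cap\{\max_u\norm{X_u}^2\le2\norm\sigma^2\}$ satisfies \eqref{eq:B2}.
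\end{lemma}

The next lemma is the variance bound on which the argument rests.

\begin{lemma}\label{lem:var}
Under Assumptions~\ref{A1}, the following hold uniformly in $i,j\le K$ and $u,u'\in\{0,\tau\}$.
\begin{enumerate}
\item For a deterministic $N\times N$ matrix $M$,
\[
|\Em\,x_{iu}\tp Mx_{ju'}|\le C1_{i=j}\,\sigma_i^2\norm M,\qquad
\Var(x_{iu}\tp Mx_{ju'})\le C\sigma_i^2\sigma_j^2\norm M^2/T .
\]
\item Suppose $m_n\to\infty$, and let $M$ be one of the four $N\times N$ blocks of $G(a)-J$. Then, uniformly in $a\in\cI$,
\[
|\Em\,x_{iu}\tp Mx_{ju'}|\le C1_{i=j}\,\sigma_i^2(m_n^{-1}+T^{-1}),\qquad
\Var(x_{iu}\tp Mx_{ju'})=o(\sigma_i^2\sigma_j^2/T).
\]
\end{enumerate}
\end{lemma}

\section{Main results}\label{sec:main}

\subsection{Location of Spiked Eigenvalues}

The first result separates $\lambda_n$ from the rest of the spectrum.

\begin{theorem}\label{thm:loc}
Under Assumptions~\ref{A1} and~\ref{A2},
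\[
\max_{j\le K+p}\frac{|\sqrt{\lambda_j}-m_j|}{m_j+m_n}=o_p(1).
\]
\end{theorem}

The centering $\theta_n$ is a root $a\in\cI$ of
\begin{equation}\label{eq:theta}
1=\bar B(a)+\bar A(a)^2q(a).
\end{equation}
We allow two choices of $q$:
\begin{equation}\label{eq:q}
q(a)=\Em\big[(Q(a)^{-1})_{nn}1_{\cB_2}\big]\ \text{ with $\cB_2$ as in \eqref{eq:B2}},\qquad\text{or}\qquad q(a)=1/\bar Q(a).
\end{equation}
The first is the choice of BHNY, and the second needs no event $\cB_2$.

\begin{proposition}\label{prop:theta}
Under Assumptions~\ref{A1} and~\ref{A2}, either choice in \eqref{eq:q} satisfies $q\bar Q=1+o(\rho)$ uniformly on $\cI$. For large $T$, equation \eqref{eq:theta} has a root in $\cI$, and every such root satisfies $\theta_n/\mu_n\to1$.
\end{proposition}

\begin{remark}\label{rem:slips}
The two slips mentioned in the introduction are these. First, BHNY display the equation for $\theta_n$ with a minus sign before $\bar A^2q$, whereas their Proposition~1 and their proofs use \eqref{eq:theta}. Second, their events impose the thresholds of Lemma~\ref{lem:events} on the sum over $u$ instead of the maximum, which leaves no margin when $c=1$ or $K=1$. We allow any events satisfying \eqref{eq:B0} and \eqref{eq:B2}, so the printed events are covered whenever they have the properties claimed for them.

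For a fixed lag, Lemma~\ref{lem:events} always supplies \eqref{eq:B2} under the hypotheses of BHNY. For a diverging lag and factors of very unequal strength, $Q$ may be singular on their event, so that their definition breaks down. Our theorem still holds there, with the second choice of $q$.
\end{remark}

\subsection{Central Limit Theorem for Spiked Eigenvalues}

Let
\[
\xi_n=\frac1{\sqrt T}\sum_{t=1}^N(f_{nt}f_{n,t+\tau}-\gamma_n),\qquad v_n^2=\Var(\xi_n).
\]
Expanding fourth moments gives $v_n^2=\frac NT\sum_{|k|<N}(1-|k|/N)u_k$, where $N/T\to1$ and
\[
u_k=\gamma_n(k)^2+\gamma_n(k+\tau)\gamma_n(k-\tau)+(\Em z_{11}^4-3)\sum_l\phi_{nl}\phi_{n,l+\tau}\phi_{n,l+k}\phi_{n,l+k+\tau}.
\]
This is the variance in BHNY.

\begin{theorem}\label{thm:clt}
Suppose Assumptions~\ref{A1} and~\ref{A2} hold. Let $\theta_n\in\cI$ be any root of \eqref{eq:theta}, with either choice of $q$. Then
\begin{equation}\label{eq:lin}
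\sqrt T\,\frac{\gamma_n}2\,\frac{\lambda_n-\theta_n}{\theta_n}=\xi_n+o_p(1),
\end{equation}
and
\[
\sqrt T\,\frac{\gamma_n}{2v_n}\,\frac{\lambda_n-\theta_n}{\theta_n}\Rightarrow N(0,1).
\]
\end{theorem}

The following proposition concerns the conditions \eqref{eq:extra}. It is not used in the proof of Theorem~\ref{thm:clt}.

\begin{proposition}\label{prop:nec}
Under Assumptions~\ref{A1} and~\ref{A2}(a),(b),
\[
\frac{\lambda_n}{\mu_n}\ge(1-o_p(1))\min\Big\{(1+\kappa)^2,\ 1+\frac c{\sigma_n^2\gamma_n^2}\Big\}.
\]
\end{proposition}

\begin{remark}\label{rem:nec}
The centering of BHNY satisfies $\theta_n/\mu_n\to1$ by their Proposition~1, so their CLT implies $\lambda_n/\mu_n\to1$ in probability. By Proposition~\ref{prop:nec}, this forces $\sigma_n|\gamma_n|\to\infty$. Their hypotheses do not. Take $K=1$, a Gaussian AR(1) factor with $\gamma_1(k)=2^{-|k|}$, $\tau=\lfloor\frac1{10}\log_2T\rfloor$ and $\sigma_1=2^\tau$. Then all their hypotheses hold and $\mu_1\to\infty$, but $\sigma_1\gamma_1=1$.

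The condition $\tau=o(T)$ cannot be dropped either. If instead $\tau/T\to\beta\in(0,1)$, the proof of Theorem~\ref{thm:loc} with $\Sigma$ replaced by $(1-\beta)\Sigma$ gives $\lambda_n/\mu_n\to(1-\beta)^2$.
\end{remark}

\subsubsection*{Strategy of the proof}

Equation \eqref{eq:theta} says that $\Em\Omega(\theta_n)$ nearly fixes $w=(e_n,\bar Aq\,e_n)$, where $e_n$ is the $n$th basis vector of $\mathbb R^K$. We extend $w$ to an approximate eigenvector whose residual is exactly $r=(\Omega-I)w$. Then $\sqrt{\lambda_n/\theta_n}-1$ is approximately $w\tp r/2$, with an error of order $\norm r^2$. The next proposition, a direct consequence of Lemma~\ref{lem:var}, evaluates both terms.

\begin{proposition}\label{prop:mom}
Under Assumptions~\ref{A1} and~\ref{A2}, the following hold uniformly in $a\in\cI$.
\begin{enumerate}
\item The matrices $\Em A$, $\Em B$, $\Em Q$ are diagonal, and
$\bar A=\sigma_n^2\gamma_n/\sqrt a+o(1)$, $\bar B=o(1)$, $\bar Q=1+o(1)$.
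\item Columns $n$ and $K+n$ of $\Omega-\Em\Omega$ have expected squared norm $o(\rho)$.
\item $A_{nn}-\bar A-\sigma_n^2\xi_n/\sqrt{aT}$, $B_{nn}-\bar B$ and $Q_{nn}-\bar Q$ are $o(\rho)$ in $L^2$.
\end{enumerate}
\end{proposition}

This yields \eqref{eq:lin}. What remains is a statement about one scalar time series.

\begin{proposition}\label{prop:scalar}
Under Assumptions~\ref{A1}, $C^{-1}\le v_n^2\le C$ for large $T$, and $\xi_n/v_n\Rightarrow N(0,1)$.
\end{proposition}

\appendix

\section{Proofs of Lemma~\ref{lem:events}, Theorem~\ref{thm:loc} and Proposition~\ref{prop:theta}}

Lemma~\ref{lem:var} and Proposition~\ref{prop:mom} are proved in Appendix~\ref{app:forms}, independently of this appendix and the next.

\begin{proof}[Proof of Lemma~\ref{lem:events}]
We have $\Pm(\norm E>1+\sqrt{p/T}+t)\le e^{-Tt^2/2}$ for $t>0$ \citep[Theorem~II.13]{DS}. Taking $t=1/2$ gives \eqref{eq:B0}. Next, $\norm{X_u}^2\le\sum_i\norm{x_{iu}}^2$. This sum has mean at most $\norm\sigma^2+K=(1+o(1))\norm\sigma^2$, and standard deviation $O(\norm\sigma^2/\sqrt T)$ by Lemma~\ref{lem:var}(a). Chebyshev's inequality gives $\Pm(\cB_2^c)=O(1/T)$. On $\cB_2$ we have $\norm{I_K-Q}\le C\norm\sigma^2/a\to0$.
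\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Let $\Sigma=\diag(\sigma_1^2\gamma_1,\dots,\sigma_K^2\gamma_K,0,\dots,0)$ and $D=\diag(m_j+m_n)_{j\le K+p}$. We first show that
\[
\eta:=\norm{D^{-1/2}(\widehat\Sigma-\Sigma)D^{-1/2}}=o_p(1).
\]
Let $\widetilde X_u$ be $X_u$ with row $i$ divided by $\sqrt{m_i+m_n}$. By Lemma~\ref{lem:var}(a) and Assumption~\ref{A2}(b),
\[
\Em\norm{\widetilde X_u\widetilde X_{u'}\tp-\Em\widetilde X_u\widetilde X_{u'}\tp}_F^2\le C\norm\sigma^4/(m_n^2T)\to0 .
\]
Since $\Em\widehat\Sigma=(N/T)\Sigma$, the upper left block of $D^{-1/2}(\widehat\Sigma-\Sigma)D^{-1/2}$ has norm at most $\tau/T+o_p(1)$. Taking $u=u'$ and using Assumption~\ref{A2}(c), we also get
\[
\norm{\widetilde X_u}^2\le\max_{i\le K}\frac{\sigma_i^2+1}{m_i+m_n}+o_p(1)=o_p(m_n).
\]
As $\norm\cE=O_p(1)$, the off-diagonal blocks are $o_p(1)$ and the lower right block is $O_p(1/m_n)$. Hence $\eta=o_p(1)$.

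Now consider the symmetric dilations
\[
\cH=\begin{pmatrix}0&\widehat\Sigma\\\widehat\Sigma\tp&0\end{pmatrix},\qquad
\cH_0=\begin{pmatrix}0&\Sigma\\\Sigma&0\end{pmatrix},
\]
with eigenvalues $\pm\sqrt{\lambda_j}$ and $\pm m_j$. Because $\diag(D,D)=|\cH_0|+m_nI$, the definition of $\eta$ gives
\[
h_-(\cH_0)\preceq\cH\preceq h_+(\cH_0),\qquad h_\pm(x)=x\pm\eta(|x|+m_n).
\]
When $\eta<1$, both $h_+$ and $h_-$ are increasing. The min--max principle then gives $h_-(m_j)\le\sqrt{\lambda_j}\le h_+(m_j)$ for all $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:theta}]
The first claim is trivial for $q=1/\bar Q$. For the other choice put $\Delta=Q-\Em Q$. Since $\Em Q$ is diagonal, $\bar Qe_n=(Q-\Delta)e_n$. Hence, on $\cB_2$,
\[
\bar Q^2(Q^{-1})_{nn}=e_n\tp(Q-\Delta)Q^{-1}(Q-\Delta)e_n=\bar Q-\Delta_{nn}+(\Delta e_n)\tp Q^{-1}\Delta e_n .
\]
Take expectations over $\cB_2$. By \eqref{eq:B2} and Proposition~\ref{prop:mom}(b),(c), we obtain $\bar Q^2q=\bar Q+o(\rho)$. As $\bar Q\to1$, the first claim follows.

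By Proposition~\ref{prop:mom}(a), the right side of \eqref{eq:theta} is therefore $\mu_n/a+o(1)$ uniformly on $\cI$. It is continuous in $a$ by dominated convergence. The intermediate value theorem gives a root, and every root satisfies $\mu_n/\theta_n\to1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:clt}}\label{app:clt}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Evaluate all matrices at $a=\theta_n$ and put $s=\sqrt{\theta_n}$. Let $\alpha=\bar Aq$. By Propositions~\ref{prop:theta} and~\ref{prop:mom}(a), $s/m_n\to1$ and $\alpha=\operatorname{sgn}(\gamma_n)+o(1)$.

\emph{Step 1: the residual.} Set $w=(e_n,\alpha e_n)\in\mathbb R^{2K}$ and $r=(\Omega-I)w$. The blocks of $\Em\Omega$ are diagonal, so \eqref{eq:theta} gives
\[
(\Em\Omega-I)w=\begin{pmatrix}(\bar B+\alpha\bar A-1)e_n\\(\bar A-\alpha\bar Q)e_n\end{pmatrix}
=\begin{pmatrix}0\\\bar A(1-q\bar Q)e_n\end{pmatrix}.
\]
This vector has norm $o(\rho)$ by Proposition~\ref{prop:theta}. Thus $r=(\Omega-\Em\Omega)w+o(\rho)$. Proposition~\ref{prop:mom}(b) gives $\norm r^2=o_p(\rho)$. Part (c) of the same proposition and $\xi_n=O_p(1)$ give
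\begin{align}
w\tp r&=(B_{nn}-\bar B)+2\alpha(A_{nn}-\bar A)-\alpha^2(Q_{nn}-\bar Q)+o(\rho)\notag\\
&=\frac{2\xi_n}{\gamma_n\sqrt T}+o_p(\rho).\label{eq:wr}
\end{align}

\emph{Step 2: the approximate eigenvector.} We work on $\cB_0$. After moving the $2K$ factor coordinates to the front, the dilation of $\widehat\Sigma$ is
\[
\cH=\begin{pmatrix}Z\\\cE\end{pmatrix}J\begin{pmatrix}Z\\\cE\end{pmatrix}\tp .
\qquad\text{Define}\qquad
\psi=\begin{pmatrix}w\\s^{-1}\cE GZ\tp w\end{pmatrix}.
\]
Since $G^{-1}+s^{-1}W=J$,
\[
\begin{pmatrix}Z\\\cE\end{pmatrix}\tp\psi=(G^{-1}+s^{-1}W)GZ\tp w=JGZ\tp w .
\]
As $J^2=I$, the matrix $\mathcal K=s^{-1}\cH-I$ satisfies the exact identity
\begin{equation}\label{eq:exact}
\mathcal K\psi=s^{-1}\begin{pmatrix}Z\\\cE\end{pmatrix}GZ\tp w-\psi=\begin{pmatrix}r\\0\end{pmatrix}.
\end{equation}
Moreover $Z\tp w=(x_{n\tau},\alpha x_{n0})$ has squared norm $O_p(\sigma_n^2)$. So, by \eqref{eq:rho},
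\[
\norm\psi^2=1+\alpha^2+O_p(\sigma_n^2/s^2)=2+o_p(1).
\]

\emph{Step 3: the quadratic residual bound.} One eigenvalue of $\mathcal K$ is $\omega=\sqrt{\lambda_n}/s-1$. By Theorem~\ref{thm:loc} and Assumption~\ref{A2}(a), with probability tending to one all the others have modulus at least $g=\kappa/(2+2\kappa)$. Write $\psi=\psi_1+\psi_2$, where $\psi_1$ is the projection on the eigenvector belonging to $\omega$. The vectors $\mathcal K\psi_1$ and $\mathcal K\psi_2$ are orthogonal, so \eqref{eq:exact} gives
\[
g\norm{\psi_2}\le\norm{\mathcal K\psi_2}\le\norm r .
\]
Therefore $\norm{\psi_1}^2=2+o_p(1)$ and $|\psi_2\tp\mathcal K\psi_2|\le\norm r^2/g=o_p(\rho)$. Using \eqref{eq:exact} once more,
\[
w\tp r=\psi\tp\mathcal K\psi=\omega\norm{\psi_1}^2+\psi_2\tp\mathcal K\psi_2=(2+o_p(1))\,\omega+o_p(\rho).
\]
Comparison with \eqref{eq:wr} gives $\omega=\xi_n/(\gamma_n\sqrt T)+o_p(\rho)$. Since $\lambda_n/\theta_n-1=2\omega+\omega^2$ and $\rho\to0$, this is \eqref{eq:lin}. Proposition~\ref{prop:scalar} completes the proof.
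\end{proof}

\section{Estimates on bilinear forms}\label{app:forms}

Let $\zeta$ be the sequence of all the variables $z_{it}$ and $\epsilon_{it}$ with $i\le K$. For a finite symmetric array $F$,
\[
\Var(\zeta\tp F\zeta)=2\sum_{k\ne l}F_{kl}^2+\sum_kF_{kk}^2\Var(\zeta_k^2)\le C\norm F_F^2 .
\]
Let $L,L'$ be deterministic matrices with $N$ absolutely summable rows. Symmetrizing $L\tp L'$ and passing to the limit (the series $L\zeta$ and $L'\zeta$ converge in fourth mean), we obtain
\begin{equation}\label{eq:quad}
\Var\big((L\zeta)\tp L'\zeta\big)\le C\norm{L\tp L'}_F^2\le C\norm L_F^2\norm{L'}^2 .
\end{equation}
If $L$ produces $N$ consecutive values of a moving average with coefficients $\phi$, then
\begin{equation}\label{eq:young}
\norm L_F^2=N\norm\phi_2^2,\qquad\norm L\le\norm\phi_1 ,
\end{equation}
the second by Young's convolution inequality.

\begin{proof}[Proof of Lemma~\ref{lem:var}]
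(a) The rows of $X$ are independent and centered, and $\Em\norm{x_{iu}}^2\le\sigma_i^2+1$. This gives the bound on the mean. By \eqref{eq:young}, $x_{iu}=T^{-1/2}L_{iu}\zeta$ with $\norm{L_{iu}}_F^2\le CT\sigma_i^2$ and $\norm{L_{iu}}\le C\sigma_i$. Apply \eqref{eq:quad} with $L=L_{iu}$ and $L'=ML_{ju'}$.

(b) Regard $\cB_0$ as a set of matrices $E$. For $E,E'\in\cB_0$,
\[
G-J=a^{-1/2}GWJ,\qquad G(E)-G(E')=a^{-1/2}G(E)\big(W(E)-W(E')\big)G(E').
\]
So on $\cB_0$ we have $\norm M\le b$ and $\norm{M(E)-M(E')}\le b\norm{E-E'}_F$, where $b=C/m_n\to0$. Off $\cB_0$ we have $\norm M\le1$.

Condition on $E$, which is independent of $X$, and apply (a). This gives the bound on the mean. It also shows that the expected conditional variance is at most $C\sigma_i^2\sigma_j^2(b^2+\Pm(\cB_0^c))/T$, which is small enough.

It remains to bound the variance of $h(E)=\Em[x_{iu}\tp Mx_{ju'}\mid E]$. This quantity is linear in $M$. By (a), it is bounded by $C\sigma_i\sigma_j$ everywhere and is Lipschitz on $\cB_0$ with constant $\ell=Cb\sigma_i\sigma_j$. Let $\tilde h(E)$ be $\inf_{E'\in\cB_0}\{h(E')+\ell\norm{E-E'}_F\}$, truncated at $\pm\sup|h|$. Then $\tilde h$ is $\ell$-Lipschitz everywhere and equals $h$ on $\cB_0$. The Gaussian Poincar\'e inequality \citep[Theorem~3.20]{BLM} implies that an $\ell$-Lipschitz function of independent $N(0,1/T)$ variables has variance at most $\ell^2/T$. Hence
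\[
\Var(h)\le2\Var(\tilde h)+2\Em(h-\tilde h)^2\le C\sigma_i^2\sigma_j^2\big(b^2/T+\Pm(\cB_0^c)\big)=o(\sigma_i^2\sigma_j^2/T).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mom}]
Here $\sqrt a$ is of order $m_n$, and
\[
\sqrt a\,\Omega=\begin{pmatrix}0&X_\tau X_0\tp\\X_0X_\tau\tp&0\end{pmatrix}+Z(G-J)Z\tp .
\]
Lemma~\ref{lem:var}(a) applies to the entries of the first term, and Lemma~\ref{lem:var}(b) to those of the second.

(a) Entries that pair distinct factors have mean zero, and $\Em x_{n0}\tp x_{n\tau}=(N/T)\sigma_n^2\gamma_n$. The second term adds $O(\sigma_n^2/m_n+\sigma_n^2/T)$ to the means in question, which is $o(m_n)$ by \eqref{eq:rho}.

(b) An entry of $\Omega$ that pairs factors $i$ and $n$ has variance $O(\sigma_i^2\sigma_n^2/(m_n^2T))$. The sum over $i$ is $O\big(\rho\norm\sigma^2/(m_n\sqrt T)\big)$, which is $o(\rho)$ by Assumption~\ref{A2}(b).

(c) The entries of the second term that pair factor $n$ with itself have standard deviation $o(\sigma_n^2/\sqrt T)=o(m_n\rho)$. In the first term, substitute $y_{nt}=\sigma_nf_{nt}+\epsilon_{nt}$ and apply \eqref{eq:quad} to the three sums containing $\epsilon$. This shows that $x_{n0}\tp x_{n\tau}-\Em x_{n0}\tp x_{n\tau}$ differs from $\sigma_n^2\xi_n/\sqrt T$ by $O(\sigma_n/\sqrt T)=o(m_n\rho)$ in $L^2$.
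\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scalar}]
We drop the index $n$. The bound $v^2\le C$ follows from \eqref{eq:quad} and \eqref{eq:young}.

\emph{Lower bound.} The variables $z_kz_{k+\tau}$, $k\in\mathbb Z$, are centered and orthonormal. By Bessel's inequality, $Tv^2\ge\sum_kc_k^2$, where
\[
c_k=\Em[\sqrt T\xi\,z_kz_{k+\tau}]=\sum_{t=1}^N(\phi_{t-k}^2+\phi_{t-k-\tau}\phi_{t-k+\tau}).
\]
We have $\sum_kc_k=N(1+\gamma(2\tau))$ and, by subadditivity of the square root, $\sum_k|c_k|^{1/2}\le2N\norm\phi_1$. H\"older's inequality gives
\[
\sum_kc_k^2\ge\frac{(\sum_k|c_k|)^3}{(\sum_k|c_k|^{1/2})^2}\ge\frac{N(1+\gamma(2\tau))^3}{4\norm\phi_1^2}.
\]
Finally, $1+\gamma(2\tau)=2\Em\cos^2(\tau U)$, where $U$ has the spectral density of $f$ on $[0,2\pi]$. This density is at most $\norm\phi_1^2/(2\pi)$, and the set $\{x\in[0,2\pi]:|\cos\tau x|\le\eta\}$ has length $4\arcsin\eta$ for every $\tau\ge1$. For a small fixed $\eta>0$, the variable $U$ thus avoids this set with probability at least $1/2$. Hence $1+\gamma(2\tau)\ge\eta^2$.

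\emph{Normality.} Let $\mathcal L=\{l:|\phi_l|>1/\log T\}$. Then $|\mathcal L|\le C\log T$ and $\sum_{l\notin\mathcal L}\phi_l^2\le C/\log T$. Put $f'_t=\sum_{l\in\mathcal L}\phi_lz_{t-l}$, and let $\xi'$ be the centered sum $T^{-1/2}\sum_{t\le N}(f'_tf'_{t+\tau}-\Em f'_tf'_{t+\tau})$. Since
\[
f_tf_{t+\tau}-f'_tf'_{t+\tau}=(f_t-f'_t)f_{t+\tau}+(f_{t+\tau}-f'_{t+\tau})f'_t,
\]
\eqref{eq:quad} and \eqref{eq:young} give $\Em(\xi-\xi')^2\le C/\log T$. It suffices to treat $\xi'$.

We use Theorem~2.7 of \citet{CS}. Let $V_1,\dots,V_N$ be centered variables whose sum has variance one. Suppose they are indexed by a graph of degree at most $d$, with $d\ge1$, in which disjoint vertex sets with no edge between them index independent families. Then, for $2<\nu\le3$, the Kolmogorov distance from the sum to $N(0,1)$ is at most $75\,d^{5(\nu-1)}N\max_t\Em|V_t|^\nu$.

Take for $V_t$ the summands of $\xi'/\sqrt{\Var\xi'}$, and join two of them when they involve a common $z_k$. Whatever the lag, we may take $d=4|\mathcal L|^2$. With $\nu=2+\delta/2$, Minkowski's inequality and the lower bound on $v$ give $\Em|V_t|^\nu\le CT^{-\nu/2}$. The distance is therefore $O((\log T)^{20}T^{-\delta/4})$, which tends to zero.
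\end{proof}

\section{Proof of Proposition~\ref{prop:nec}}

\begin{proof}
For $i\le n$ we have $\sigma_i^2\ge m_i\ge m_n$, so Assumption~\ref{A2}(b) gives $n=o(\sqrt T)$. Let $P_u$ consist of the first $n$ rows of $X_u$, and let $F=P_\tau P_0\tp$. Deleting rows and columns does not increase singular values, so
\[
\lambda_n\ge\lambda_{\min}\big(FF\tp+P_\tau W_0P_\tau\tp\big).
\]
By Lemma~\ref{lem:var}(a), $F=(N/T)\diag(\sigma_i^2\gamma_i)_{i\le n}+o_p(m_n)$ in norm. Hence $FF\tp\succeq(1-o_p(1))\diag(\mu_i)_{i\le n}$. The same lemma and $n=o(\sqrt T)$ give $P_\tau P_\tau\tp\succeq(1-o_p(1))\diag(\sigma_i^2)_{i\le n}$.

Given $X$, the $p\times n$ matrix $E_0P_\tau\tp(P_\tau P_\tau\tp)^{-1/2}$ has independent $N(0,1/T)$ entries. Its Gram matrix is $(p/T)I_n+O_p(n/\sqrt T)$ in Frobenius norm, so $P_\tau W_0P_\tau\tp\succeq(c-o_p(1))P_\tau P_\tau\tp$. Altogether,
\[
\lambda_n\ge(1-o_p(1))\min_{i\le n}(\mu_i+c\sigma_i^2).
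\]
The claim follows because $\mu_i\ge(1+\kappa)^2\mu_n$ for $i<n$ and $\sigma_n^2=\mu_n/(\sigma_n^2\gamma_n^2)$.
\end{proof}

\end{document}
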